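\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Partitioning tournaments into cycles of prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cycle factor of a directed graph is a collection of vertex-disjoint directed cycles which cover its vertices. Chen, Gould, and Li showed that every large strongly $k$-connected tournament has a cycle factor with exactly $k$ cycles. A conjecture of Song from 1993 says that the same connectivity is enough even when the lengths of the $k$ cycles are prescribed. Song proved this for $k=2$. For general $k$, K\"uhn, Osthus, and Townsend showed that connectivity $O(k^4\log k)$ suffices, and Kang and Kim lowered this to $10^{50}k$. We prove Song's conjecture for all $k$. More precisely, a strongly $k$-connected tournament on $n$ vertices can be partitioned into $k$ cycles of any prescribed lengths which are at least $3$ and sum to $n$, provided that one of the lengths is at least $400k$. This proviso always holds when $n\geq 400k^2$. The bound on the connectivity is best possible.
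\end{abstract}

\section{Introduction}
A tournament is an orientation of a complete graph. It is \emph{strongly connected} if each of its vertices can be reached from every other one along a directed path, and \emph{strongly $k$-connected} if it has more than $k$ vertices and deleting fewer than $k$ of them always leaves a strongly connected tournament. All paths and cycles in this paper are directed.

In a general directed graph, strong connectedness says little about the lengths of cycles. In a tournament it says a great deal. Camion \cite{Camion} proved that strongly connected tournaments are Hamiltonian, and in fact they have cycles of all possible lengths.
\begin{theorem}[see Moon, \cite{Moon}]\label{Pancyclic}
A strongly connected tournament on $n\geq 3$ vertices contains a cycle of each of the lengths $3,4,\dots,n$.
\end{theorem}

With more connectivity one can hope to cover the vertices by several disjoint cycles rather than by one. Given integers $n_1,\dots,n_k\geq 3$ whose sum is $|T|$, an \emph{$(n_1,\dots,n_k)$-factor} of a tournament $T$ is a collection of vertex-disjoint cycles of lengths $n_1,\dots,n_k$. Reid \cite{Reid} showed that, apart from one tournament on $7$ vertices, every strongly $2$-connected tournament on $n\geq 6$ vertices has a $(3,n-3)$-factor. Song \cite{Song} showed that these tournaments have an $(n_1,n_2)$-factor for every choice of $n_1$ and $n_2$.

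Bollob\'as (see \cite{Reid}) asked for the least $g(k)$ such that all but finitely many strongly $g(k)$-connected tournaments can be partitioned into $k$ cycles. Chen, Gould, and Li showed that $g(k)=k$, by proving the following.
\begin{theorem}[Chen, Gould, and Li, \cite{CGL}]\label{CGLTheorem}
Every strongly $k$-connected tournament on at least $8k$ vertices can be partitioned into $k$ cycles.
\end{theorem}
This theorem does not let us choose how long the cycles are. Song asked for the least $f(k)$ such that all but finitely many strongly $f(k)$-connected tournaments $T$ have an $(n_1,\dots,n_k)$-factor for \emph{every} choice of $n_1,\dots,n_k\geq 3$ with sum $|T|$. He conjectured that $f(k)=g(k)$. Since $g(k)=k$, the conjecture reads as follows.
\begin{conjecture}[Song, \cite{Song}; see also \cite{CGL}]\label{SongConjecture}
For each $k$, every sufficiently large strongly $k$-connected tournament $T$ has an $(n_1,\dots,n_k)$-factor for all $n_1,\dots,n_k\geq 3$ with sum $|T|$.
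\end{conjecture}
It is not obvious that $f(k)$ is finite for $k\geq 3$. This was established by K\"uhn, Osthus, and Townsend \cite{KOT}, who obtained $f(k)=O(k^4\log k)$. The best bound that we know of is linear.
\begin{theorem}[Kang and Kim, \cite{KK}]\label{KangKim}
Every strongly $10^{50}k$-connected tournament $T$ has an $(n_1,\dots,n_k)$-factor for all $n_1,\dots,n_k\geq 3$ with sum $|T|$.
\end{theorem}

In this paper we show that connectivity $k$ is enough as soon as one of the cycles is moderately long.
\begin{theorem}\label{MainTheorem}
Let $T$ be a strongly $k$-connected tournament, and let $n_1\geq\dots\geq n_k\geq 3$ be integers with sum $|T|$. If $n_1\geq 400k$, then $T$ has an $(n_1,\dots,n_k)$-factor.
\end{theorem}
Since $n_1\geq |T|/k$, this proves Conjecture~\ref{SongConjecture}.
\begin{corollary}\label{MainCorollary}
Every strongly $k$-connected tournament $T$ on at least $400k^2$ vertices has an $(n_1,\dots,n_k)$-factor for all $n_1,\dots,n_k\geq 3$ with sum $|T|$. Hence $f(k)=k$.
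\end{corollary}

A standard example shows that the connectivity cannot be lowered. Take two copies $A$ and $B$ of a strongly $c$-connected tournament, and a very large transitive tournament $X$. Direct all edges from $A$ to $X\cup B$ and from $X$ to $B$, and then reverse $c$ disjoint edges between $A$ and $B$. The result is strongly $c$-connected, and each of its cycles of length more than $|A|$ uses a reversed edge. For $c=k-1$ there are therefore no $k$ disjoint long cycles. We remark that Theorem~\ref{KangKim} needs no assumption on $|T|$, and that Kang and Kim can also prescribe a vertex on each cycle. The latter is impossible at connectivity $k\geq 2$: take $c=k$ above, and ask for the two ends of a reversed edge to lie on different cycles.

Our starting point is the method of linkage structures. These are small sets of vertices through which almost any vertex can be joined to almost any other. They were introduced by K\"uhn, Lapinskas, Osthus, and Patel \cite{KLOP}, and they underlie both \cite{KOT} and \cite{KK}. In proving that strongly $452k$-connected tournaments are $k$-linked, Pokrovskiy \cite{Pokrovskiy} showed that they can be assembled from partial greedy dominating sets using connectedness alone, without first establishing linkedness. We follow this idea, but we cannot afford to lose a constant factor in the connectivity. Instead we show that a nested sequence of $k$ linkage structures can be built in \emph{any} strongly connected tournament, unless some small set of vertices cuts it into two sides with at least $k$ vertices each. If there is such a cut, then all the edges between the two sides point the same way, and these edges do the work of the linkage structures. What remains is to split each side into rooted trees of the right sizes. This is a problem of the kind solved by Gy\H{o}ri \cite{Gyori} and Lov\'asz \cite{Lovasz}, and it is the only place where $k$-connectedness is needed.

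We have not optimized the constant $400$. It would be more interesting to find the right order of magnitude for $|T|$ in Corollary~\ref{MainCorollary}. Theorem~\ref{CGLTheorem} suggests the following.
\begin{problem}
Does Corollary~\ref{MainCorollary} hold with $400k^2$ replaced by $Ck$, for some constant $C$?
\end{problem}

\section{Proof of Theorem~\ref{MainTheorem}}
We write $xy$ for an edge directed from $x$ to $y$, and $D[X]$ for the subgraph of a directed graph $D$ induced by $X$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A path may consist of a single vertex. A \emph{geodesic} is a shortest path from its first vertex to its last. A set $X$ of vertices is \emph{rooted at $r$} if $r\in X$ and every vertex of $X$ has a path to $r$ in $D[X]$.

The strongly connected components of a tournament can be ordered so that all edges between different components go from the earlier one to the later one. In particular, every tournament has a vertex from which all the others can be reached. By averaging, a tournament on $t$ vertices has maximum in-degree and maximum out-degree at least $(t-1)/2$. Applying this to subtournaments shows that at most $2d+1$ vertices of any tournament have out-degree at most $d$, and likewise for in-degrees.

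The proof is organized around the following notion.
\begin{definition}
A separation of a tournament $T$ is an ordered partition $(A,S,B)$ of $V(T)$ into possibly empty sets such that no edge goes from $B$ to $A$. Its order is $|S|$, and its sides are $A$ and $B$.
\end{definition}
In a separation, $ab$ is an edge for all $a\in A$ and $b\in B$. If $T$ is strongly $k$-connected, then a separation with two nonempty sides has order at least $k$.

We first deal with tournaments which have a separation of small order whose sides are not too small. For this we need a lemma about exchanging vertices between rooted sets. Its proof is Gy\H{o}ri's cascade argument \cite{Gyori} (see also the exposition by Hoyer and Thomas \cite{HT}). We give it in full because we need the individual exchange step, rather than the Gy\H{o}ri--Lov\'asz Theorem itself.

\begin{lemma}\label{Exchange}
Let $X_1,\dots,X_t,W,U$ be a partition of the vertices of a directed graph $D$, where $X_i$ is rooted at $r_i$ for each $i$. Then there is a partition $X'_1,\dots,X'_t,W,U'$ of $V(D)$, where $X'_i$ is rooted at $r_i$ and $|X'_i|=|X_i|$ for each $i$, such that one of the following holds.
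\begin{enumerate}[(a)]
\item There is an edge from $U'$ to $W$.
\item Some set $Z\subseteq X'_1\cup\dots\cup X'_t$ of $t$ vertices meets every path from $U'$ to $W\cup\{r_1,\dots,r_t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a partition \emph{admissible} if it has the same set $W$ as the given one, and its $i$th set is rooted at $r_i$ and has the given size, for $i=1,\dots,t$. To simplify notation, we use $X_1,\dots,X_t,W,U$ for whichever admissible partition is being considered.

For $v\in X_i-r_i$, let $R(v)$ be the set of vertices which have a path to $r_i$ in $D[X_i-v]$. All the vertices of such a path lie in $R(v)$. Every path in $D[X_i]$ from $X_i\setminus R(v)$ to $r_i$ passes through $v$, and lies outside $R(v)$ until it has done so. This gives the following two facts.
\begin{enumerate}[(R1)]
\item $R(v)$ is rooted at $r_i$ and contains an out-neighbour of $v$, and $X_i\setminus R(v)$ is rooted at~$v$.
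\item If $w\in X_i\setminus R(v)$ and $w\neq v$, then $R(v)+v\subseteq R(w)$.
\end{enumerate}

Given distinct vertices $v_1,\dots,v_q$ of $\bigcup_i(X_i-r_i)$, put $Q_0=W$ and $Q_j=Q_{j-1}\cup R(v_j)$. We call $v_1,\dots,v_q$ a \emph{cascade} if each $v_j$ lies outside $Q_{j-1}$ and has an out-neighbour in $Q_{j-1}$. We allow $q=0$. A \emph{configuration} is an admissible partition together with a cascade, and its \emph{profile} is the sequence $(|Q_1|,\dots,|Q_q|)$. Order the profiles lexicographically, with every sequence larger than its proper initial segments. There are finitely many configurations, so there is a largest profile $\pi$.

Suppose first that there is a configuration, with cascade $v_1,\dots,v_j$, whose profile is an initial segment of $\pi$ and in which some $u\in U$ has an out-neighbour in $Q_j$. Choose it with $j$ as small as possible. We claim that $j=0$, so that (a) holds.

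Assume that $j\geq 1$, and let $v_j\in X_i$. By the minimality of $j$, the vertex $u$ has no out-neighbour in $Q_{j-1}$, and so it has one in $R(v_j)$. Let $N=X_i\setminus R(v_j)$, and let $z\in N$ be a vertex whose distance to $v_j$ in $D[N]$ is largest. Then either $N=\{z\}=\{v_j\}$, or $N-z$ is rooted at $v_j$. In both cases (R1) shows that $X_i-z+u$ is rooted at $r_i$. So swapping $z$ and $u$ gives another admissible partition.

This swap does not change $R(v_l)$ for any $l<j$. This is clear when $v_l\notin X_i$. When $v_l\in X_i$, we have $R(v_l)+v_l\subseteq R(v_j)$ by (R2), so that $z\notin R(v_l)+v_l$, and $R(v_l)$ loses no vertices. It gains none either, since $u$ has no out-neighbour in $R(v_l)\subseteq Q_{j-1}$. Therefore $v_1,\dots,v_{j-1}$ is a cascade for the new partition, with the same sets $Q_0,\dots,Q_{j-1}$. If $z=v_j$, then $v_j$ now belongs to $U$ and has an out-neighbour in $Q_{j-1}$, contradicting the minimality of $j$. If $z\neq v_j$, then $v_1,\dots,v_j$ is still a cascade, and its last set now contains $Q_j+u$. This contradicts the maximality of $\pi$, and proves the claim.

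We may now suppose that in a configuration with profile $\pi$, whose cascade is $v_1,\dots,v_q$ say, there is no edge from $U$ to $Q_q$. Define $Z$ by taking one vertex from each $X_i$: the last vertex of the cascade in $X_i$ if there is one, and $r_i$ otherwise. Every root lies in $Q_q\cup Z$, and by (R2) so does every vertex of the cascade.

Let $v\notin Q_q$ have an out-neighbour in $Q_q$. Then $v\notin U\cup W$. If $v$ were neither a root nor a vertex of the cascade, then we could append it to the cascade and obtain a larger profile. Hence $v\in Z$. Thus a path which starts in $U$ and avoids $Z$ never enters $Q_q$. Since $W\cup\{r_1,\dots,r_t\}\subseteq Q_q\cup Z$, this proves (b).
\end{proof}

We will apply this lemma in two ways on each side of a separation. First we use it to grow $k-1$ of the parts to their correct sizes. Then we use it to move all the remaining vertices into the large part.

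\begin{lemma}\label{SeparatedCase}
Let $k\geq 2$, let $T$ be a strongly $k$-connected tournament, and let $n_1,\dots,n_k\geq 3$ be integers with sum $|T|$. Suppose that $T$ has a separation of order at most $m$ in which both sides have at least $k$ vertices. If $n_1\geq 3m+2k$, then $T$ has an $(n_1,\dots,n_k)$-factor.
\end{lemma}
\begin{proof}
Among the separations whose sides both have at least $k$ vertices, let $(A,S,B)$ be one of minimum order, and let $\sigma=|S|$. Then $k\leq\sigma\leq m$. Reversing all the edges of $T$ interchanges the roles of $A$ and $B$, so we may assume that $|A|\geq|B|$. This gives $|A|\geq(n_1-\sigma)/2\geq\sigma+k$.

A \emph{$B$-forest} is a family $(X_s)_{s\in S}$ of disjoint subsets of $B\cup S$ such that $X_s$ is rooted at $s$. Note that $X_s-s\subseteq B$. A vertex of $B$ is \emph{uncovered} if it is in none of the sets $X_s$. We claim that the following two operations can be performed on any $B$-forest.
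\begin{enumerate}[(i)]
\item If at least $k$ vertices are uncovered and $s\in S$, then we can pass to a $B$-forest in which $|X_s|$ has increased by one, and all the other sets have the same sizes as before.
\item If some vertex is uncovered and $S_0\subseteq S$ has $k-1$ elements, then we can pass to a $B$-forest with fewer uncovered vertices, in which $X_s$ has the same size as before for $s\in S_0$, and has lost no vertices for $s\notin S_0$.
\end{enumerate}
To see this, apply Lemma~\ref{Exchange} to $D=T[B\cup S]$, with $U$ the set of uncovered vertices. For (i), take $W=X_s$ and let the rooted sets be the other $\sigma-1$ sets of the forest. For (ii), take $W=\bigcup_{s\notin S_0}X_s$ and let the rooted sets be the $k-1$ sets $X_s$ with $s\in S_0$. In outcome (a) there is an edge $uw$ from $U'$ to $W$, and we finish by adding $u$ to the set containing $w$. In outcome (b), let $B'$ be the set of vertices which can be reached from $U'$ in $D-Z$. Since $Z$ meets every path in $D$ from $U'$ to $S$, we have $U'\subseteq B'\subseteq B$. So
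$$\big(V(T)\setminus(B'\cup Z),\ Z,\ B'\big)$$
is a separation of $T$ whose sides contain $A$ and $U'$, where $|U'|=|U|$. In (i) it has order $\sigma-1$, contradicting the minimality of $\sigma$. In (ii) it has order $k-1$, contradicting $k$-connectedness. This proves the claim.

Let $M$ be a maximum matching of edges directed from $B$ to $S$. By K\H{o}nig's Theorem, some set $Z\subseteq B\cup S$ of $|M|$ vertices meets all the edges from $B$ to $S$. Then $\big(A\cup(S\setminus Z),Z,B\setminus Z\big)$ is a separation of order $|M|$. If $|M|<k$, then both of its sides are nonempty, which is impossible. So $|M|\geq k$. If $|B|\geq\sigma+k$, then both of its sides have at least $k$ vertices, and so in this case $|M|=\sigma$, that is, $M$ covers $S$.

An \emph{$A$-forest} is a family $(Y_s)_{s\in S}$ of disjoint subsets of $A\cup S$ such that $s\in Y_s$ and every vertex of $Y_s$ can be reached from $s$ in $T[Y_s]$. The arguments in the last two paragraphs did not use $|A|\geq|B|$, so they remain valid with all edges reversed. Hence (i) and (ii) can be performed on $A$-forests. Also, as $|A|\geq\sigma+k$, there is a matching $M'$ of edges from $S$ to $A$ which covers $S$.

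Next we choose a set $S_0=\{s_2,\dots,s_k\}$ of $k-1$ vertices of $S$ which are covered by $M$. Let $S^*$ be the set of vertices of $S$ which are not covered by $M$. If $S^*$ is empty, choose $S_0$ arbitrarily. Otherwise, let $s^*$ be a vertex from which all of $S^*$ can be reached in $T[S^*]$. It has an in-neighbour $b^*\in B$, since otherwise $(A+s^*,S-s^*,B)$ would be a separation of smaller order. As $M$ is maximum, it contains an edge $b^*s'$. Using $|M|\geq k$, we choose $S_0$ so that $s'\notin S_0$.

Let $a=|A|-\sigma-k$ and $b=\max(0,|B|-\sigma-k)$. These are nonnegative, and
$$a+b\geq|T|-3\sigma-2k\geq|T|-n_1\geq\sum_{j=2}^k(n_j-3).$$
Therefore there are nonnegative integers $a_j$ and $b_j$, for $j=2,\dots,k$, with $a_j+b_j=n_j-3$, $\sum a_j\leq a$, and $\sum b_j\leq b$.

Start with the $B$-forest whose sets are the edges of $M$ and the single vertices of $S^*$. For each $j$, apply (i) to $s_j$ a total of $b_j$ times. This is possible: if $b=0$ then there is nothing to do, and if $b>0$ then $b+k$ vertices are uncovered at the start. Then apply (ii) until no vertex is uncovered. We obtain a partition $(X_s)_{s\in S}$ of $B\cup S$ in which $|X_{s_j}|=b_j+2$ for all $j$, and $|X_s|\geq 2$ for all $s\notin S^*$. If $S^*$ is nonempty then $b=0$, so (i) was never used, and $b^*$ still belongs to $X_{s'}$. In the same way, starting from $M'$, we obtain an $A$-forest $(Y_s)_{s\in S}$ which partitions $A\cup S$, in which $|Y_{s_j}|=a_j+2$ for all $j$, and $|Y_s|\geq 2$ for all $s\in S$. Let
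$$V_1=\bigcup_{s\in S\setminus S_0}(X_s\cup Y_s)\qquad\text{and}\qquad V_j=X_{s_j}\cup Y_{s_j}\quad\text{for }j=2,\dots,k.$$
These sets partition $V(T)$. We have $|V_j|=a_j+b_j+3=n_j$ for $j\geq 2$, and hence also $|V_1|=n_1$.

Fix $j\in\{1,\dots,k\}$, and consider paths in $T[V_j]$. Every vertex of $V_j\cap B$ has a path to $V_j\cap S$, and every $s\in V_j\cap S$ has an out-neighbour in $Y_s\cap A$. So every vertex of $V_j$ has a path to $V_j\cap A$. In the other direction, every vertex of $V_j\cap A$ can be reached from $V_j\cap S$, and every $s\in V_j\cap(S\setminus S^*)$ has an in-neighbour in $X_s\cap B$. The vertices of $S^*$, if there are any, lie in $V_1$ and can be reached from $b^*\in V_1$ through $s^*$. So every vertex of $V_j$ can be reached from $V_j\cap B$. Since all the edges from $A$ to $B$ are present, $T[V_j]$ is strongly connected. By Theorem~\ref{Pancyclic} it has a Hamiltonian cycle, and these $k$ cycles form the required factor.
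\end{proof}

We turn to tournaments with no such separation. The next lemma provides the linkage structures. They consist of two partial greedy dominating sets, as in \cite{KLOP} and \cite{Pokrovskiy}, joined by a shortest path.

\begin{lemma}\label{LinkageStructure}
Let $T$ be a strongly connected tournament on at most $n$ vertices, and let $p$ be a positive integer. Then there are a geodesic $P$ and sets $D,E\subseteq V(T)$, with $|D|\leq 2p$ and $|E|\leq 2\lfloor n/2^p\rfloor$, such that for all $u,w\in V(T)\setminus E$ there is a path from $u$ to $w$ whose internal vertices lie in $D\cup V(P)$.
\end{lemma}
\begin{proof}
Let $U_0=V(T)$. For $i=1,2,\dots$, let $v_i$ be a vertex of maximum in-degree in $T[U_{i-1}]$, and let $U_i$ be the set of its out-neighbours in $U_{i-1}$. Then $|U_i|\leq|U_{i-1}|/2$. Stop at the first $q$ for which $q=p$ or $U_q=\emptyset$. Put $D^-=\{v_1,\dots,v_q\}$, $E^-=U_q$, and $x=v_q$, so that $|E^-|\leq\lfloor n/2^p\rfloor$. Every vertex outside $D^-\cup E^-$ has an out-neighbour in $D^-$, and $v_ix$ is an edge for all $i<q$. So every $u\notin E^-$ has a path to $x$ inside $D^-+u$.

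The same process with the directions reversed gives sets $D^+$ and $E^+$, with the same bounds on their sizes, and a vertex $y\in D^+$, such that every $w\notin E^+$ can be reached from $y$ inside $D^++w$. Let $P$ be a shortest path from $x$ to $y$, let $D=D^-\cup D^+$, and let $E=E^-\cup E^+$. For $u,w\notin E$ we can walk from $u$ to $x$, along $P$ to $y$, and then on to $w$. This walk contains the required path.
\end{proof}

The path $P$ may be long, but deleting it costs very little connectivity. This was observed by Kim, K\"uhn, and Osthus \cite{KKO} in their work on non-separating paths. We need it in terms of separations. Say that $(A',S',B')$ \emph{extends} $(A,S,B)$ if $A\subseteq A'$ and $B\subseteq B'$.

\begin{lemma}\label{Geodesic}
Let $P$ be a geodesic in a tournament $T$. Then every separation $(A,S,B)$ of $T-V(P)$ extends to a separation of $T$ of order at most $|S|+4$.
\end{lemma}
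\begin{proof}
Let $P=x_0x_1\dots x_r$. If no vertex of $P$ has an out-neighbour in $A$, then we add all of $P$ to $B$. Otherwise, let $x_i$ be the first vertex of $P$ with an out-neighbour $a\in A$. Let $B'=B\cup\{x_l:l<i\}$ and $A'=A\cup\{x_l:l\geq i+4\}$. There are no edges from $B'$ to $A$. Let $l\geq i+4$. As $P$ is a geodesic, $x_l$ has no in-neighbour among $x_0,\dots,x_{i-1}$. It has no in-neighbour $b\in B$ either, since $x_iabx_l$ would be a shortcut. So there are no edges from $B'$ to $A'$, and at most four vertices of $P$ have to be added to $S$.
\end{proof}

It remains to put these lemmas together.

\begin{proof}[Proof of Theorem~\ref{MainTheorem}.]
The case $k=1$ follows from Theorem~\ref{Pancyclic}, so let $k\geq 2$. Let $n=|T|$, and put
$$h=15k+2\log_2n\qquad\text{and}\qquad m=h+4k.$$
Since $n\leq kn_1\leq n_1^2$ and $n_1\geq 800$, we have $\log_2n\leq 2\log_2n_1\leq n_1/40$. Together with $k\leq n_1/400$, this gives $h\leq 7n_1/80$, and so
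\begin{equation}\label{Budget}
4(m+k)+h=5h+20k\leq n_1/2.
\end{equation}
In particular $n_1\geq 3m+2k$. By Lemma~\ref{SeparatedCase}, we may assume that every separation of $T$ of order at most $m$ has a side with fewer than $k$ vertices.

Call a vertex \emph{poor} if its in-degree or its out-degree in $T$ is at most $m+k-1$, and \emph{rich} otherwise. There are at most $4(m+k)$ poor vertices. In a separation $(A,S,B)$, the vertices of $B$ have all their out-neighbours in $B\cup S$, and the vertices of $A$ have all their in-neighbours in $A\cup S$. So if the order is at most $m$, then a side with fewer than $k$ vertices consists of poor vertices. Hence
\begin{equation}\label{NoRichSeparation}
\text{no separation of $T$ of order at most $m$ has a rich vertex on both sides.}
\end{equation}

We will construct $k$ linkage structures. The first will serve all the vertices, while the later ones will be allowed to miss more and more of them. Let $p_1=\lfloor\log_2n\rfloor+1$, and let $p_j=\lceil\log_2(8k/(j-1))\rceil$ for $j=2,\dots,k$. Using $k^{k-1}/(k-1)!\leq e^k$, we get
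\begin{equation}\label{TotalCost}
\sum_{j=1}^k(2p_j+4)\leq 2\log_2n+6+12(k-1)+2\log_2\frac{k^{k-1}}{(k-1)!}\leq h.
\end{equation}

We define strongly connected tournaments $T=T_1\supseteq T_2\supseteq\dots\supseteq T_k$ as follows. Given $T_j$, apply Lemma~\ref{LinkageStructure} to it with $p=p_j$ to obtain $P_j$, $D_j$, and $E_j$, and let $L_j=D_j\cup V(P_j)$. If $j<k$, let $T_{j+1}$ be the strongly connected component of $T_j-L_j$ which contains all the rich vertices of $T_j-L_j$. We have to show that there is such a component. Suppose that $T_1,\dots,T_j$ have been defined.

We first claim that
\begin{equation}\label{Inherited}
\text{no separation of $T_j$ or $T_j-L_j$ of order at most $4k$ has a rich vertex on both sides.}
\end{equation}
For $i\leq j$, a separation of $T_i-L_i$ extends to a separation of $T_i$ whose order is larger by at most $2p_i+4$: add $D_i\setminus V(P_i)$ to the middle set, and apply Lemma~\ref{Geodesic}. For $2\leq i\leq j$, a separation $(A,S,B)$ of $T_i$ extends to a separation of $T_{i-1}-L_{i-1}$ of the same order: add the components which come before $T_i$ to $A$, and those which come after it to $B$. By repeating these two steps and using (\ref{TotalCost}), we can extend any separation of $T_j$ or $T_j-L_j$ of order at most $4k$ to a separation of $T$ of order at most $4k+h=m$. So (\ref{Inherited}) follows from (\ref{NoRichSeparation}).

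Next we count the rich vertices on $P_j=x_0x_1\dots x_r$. Let $N_i$ be the set of vertices at distance exactly $i$ from $x_0$ in $T_j$. Then $x_i\in N_i$, and $\big(\bigcup_{l>i}N_l,\,N_i,\,\bigcup_{l<i}N_l\big)$ is a separation of $T_j$. At most $n/(4k)$ indices $i$ satisfy $|N_i|>4k$. Among the other indices, there are at most two for which $x_i$ is rich. Indeed if there were three, then the separation given by the middle one would contradict (\ref{Inherited}). Thus $L_j$ contains at most $2p_j+2+n/(4k)$ rich vertices.

The corresponding bounds hold for $L_1,\dots,L_{j-1}$, and every rich vertex outside $L_1\cup\dots\cup L_j$ belongs to $T_j-L_j$. By (\ref{TotalCost}) and (\ref{Budget}), the number of rich vertices in $T_j-L_j$ is therefore at least
\begin{equation}\label{RichCount}
n-4(m+k)-h-\frac{jn}{4k}\geq n-\frac{n_1}2-\frac{jn}{4k}>0.
\end{equation}
They all lie in one strongly connected component of $T_j-L_j$, since otherwise some separation of order $0$ would contradict (\ref{Inherited}). This shows that the construction can be carried out.

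We now check that
\begin{equation}\label{EnoughRoom}
|V(T_j)\setminus E_j|\geq n_j+\dots+n_k\qquad\text{for }j=1,\dots,k.
\end{equation}
For $j=1$ this holds because $2^{p_1}>n$, so that $E_1$ is empty. For $j\geq 2$, we have $|E_j|\leq 2n/2^{p_j}\leq(j-1)n/(4k)$. Using (\ref{RichCount}) with $j-1$ in place of $j$, we obtain
$$|V(T_j)\setminus E_j|\geq n-\frac12\left(n_1+\frac{(j-1)n}{k}\right).$$
Since $n_1\geq\dots\geq n_k$, both $n_1$ and $(j-1)n/k$ are at most $n_1+\dots+n_{j-1}$. This proves (\ref{EnoughRoom}).

Finally, we choose disjoint cycles $C_k,C_{k-1},\dots,C_1$, in this order, so that $C_j$ lies in $T_j$ and has length $n_j$. Suppose that $C_k,\dots,C_{j+1}$ have been chosen, and let $F$ be the set of vertices of $T_j$ which they do not use. These cycles, if there are any, lie in $T_{j+1}$, and so $L_j\subseteq F$. By Lemma~\ref{LinkageStructure}, all the vertices of $F\setminus E_j$ belong to the same strongly connected component of $T[F]$. By (\ref{EnoughRoom}), this component has at least $n_j$ vertices, and so by Theorem~\ref{Pancyclic} it contains a cycle $C_j$ of length $n_j$. The cycles $C_1,\dots,C_k$ form an $(n_1,\dots,n_k)$-factor of $T$.
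\end{proof}

\begin{thebibliography}{99}

\bibitem{Camion}
P.~Camion.
Chemins et circuits hamiltoniens des graphes complets.
\emph{C. R. Acad. Sci. Paris}, 249:2151--2152, 1959.

\bibitem{CGL}
G.~Chen, R.~J. Gould, and H.~Li.
Partitioning vertices of a tournament into independent cycles.
\emph{J. Combin. Theory Ser. B}, 83:213--220, 2001.

\bibitem{Gyori}
E.~Gy\H{o}ri.
On division of graphs to connected subgraphs.
In \emph{Combinatorics (Proc. Fifth Hungarian Colloq., Keszthely, 1976)}, pages 485--494. North-Holland, 1978.

\bibitem{HT}
A.~Hoyer and R.~Thomas.
The Gy\H{o}ri--Lov\'asz theorem.
arXiv:1605.01474, 2016.

\bibitem{KK}
D.~Y. Kang and J.~Kim.
On $1$-factors with prescribed lengths in tournaments.
\emph{J. Combin. Theory Ser. B}, 141:31--71, 2020.

\bibitem{KKO}
J.~Kim, D.~K\"uhn, and D.~Osthus.
Bipartitions of highly connected tournaments.
\emph{SIAM J. Discrete Math.}, 30:895--911, 2016.

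\bibitem{KLOP}
D.~K\"uhn, J.~Lapinskas, D.~Osthus, and V.~Patel.
Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments.
\emph{Proc. London Math. Soc.}, 109:733--762, 2014.

\bibitem{KOT}
D.~K\"uhn, D.~Osthus, and T.~Townsend.
Proof of a tournament partition conjecture and an application to $1$-factors with prescribed cycle lengths.
\emph{Combinatorica}, 36:451--469, 2016.

\bibitem{Lovasz}
L.~Lov\'asz.
A homology theory for spanning trees of a graph.
\emph{Acta Math. Acad. Sci. Hungar.}, 30:241--251, 1977.

\bibitem{Moon}
J.~W. Moon.
On subtournaments of a tournament.
\emph{Canad. Math. Bull.}, 9:297--301, 1966.

\bibitem{Pokrovskiy}
A.~Pokrovskiy.
Highly linked tournaments.
\emph{J. Combin. Theory Ser. B}, 115:339--347, 2015.

\bibitem{Reid}
K.~B. Reid.
Two complementary circuits in two-connected tournaments.
\emph{Ann. Discrete Math.}, 27:321--334, 1985.

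\bibitem{Song}
Z.~M. Song.
Complementary cycles of all lengths in tournaments.
\emph{J. Combin. Theory Ser. B}, 57:18--25, 1993.

\end{thebibliography}
\end{document}
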